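\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\grad}{\nabla}
\renewcommand{\div}{\grad\cdot}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\def\loc{{\mathrm{loc}}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Stability for the continuity equation\\ without transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Seis's logarithmic stability estimate for the continuity equation with Sobolev vector fields. A test function with logarithmic modulus of continuity is composed with one Euler step of the vector field, and its modulus is then restored by McShane's formula. This observation takes the place of the optimal transportation theory in the original proof. Neither flows, nor commutator estimates, nor renormalized solutions are used. Uniqueness in the DiPerna--Lions range follows from the same estimate.
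\end{abstract}

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{CE}
\left\{\begin{array}{rcl}\partial_t\rho+\div(u\rho)&=&f,\\ \rho(0,\cdot)&=&\bar\rho\end{array}\right.
\end{equation}
on $(0,T)\times\R^d$. If the vector field $u$ is Lipschitz, stability of solutions is a matter of duality: one transports a Lipschitz test function backwards along the flow, and it stays Lipschitz. This is no longer so if $u$ has only Sobolev or $BV$ regularity. For such fields, well-posedness was established by DiPerna and Lions \cite{DL} and by Ambrosio \cite{Amb} by means of renormalized solutions. Their arguments yield no rate of convergence.

Rates for the flow were found by Crippa and De Lellis \cite{CDL}, who controlled the logarithm of the distance between two trajectories by the maximal function of $\grad u$. Seis \cite{Seis17} obtained the counterpart for signed solutions of \eqref{CE}: if the data of two solutions are at distance $r$, then the solutions are at distance $O(1/|\log r|)$ in a negative Sobolev norm. His proof follows the evolution of a Kantorovich--Rubinstein distance with logarithmic cost, a tool used earlier for demixing problems in \cite{BOS}. The method, which is based on optimal transport plans, was developed further in \cite{Seis18,CNSS,NSS}.

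Other approaches to \eqref{CE} are now available. Quantitative forms of the DiPerna--Lions commutator lemma are derived from singular integral estimates in \cite{HS}, and from the heat flow and quantitative differentiation in \cite{BCDJ}. Littlewood--Paley theory is used in \cite{DF} to treat bounded solutions and divergence-free fields of Osgood--Sobolev type. For fields on the torus with bounded or vanishing divergence, Colombo and Sorella \cite{CS} and Huysmans \cite{Huy} have extended uniqueness beyond the DiPerna--Lions range of exponents.

The purpose of this note is to prove Seis's estimate by elementary means. We keep his functional, but only in its dual form
\[
\D=\max_{\varphi\in K}\int\varphi\,\eta\,dx,
\]
where $\eta$ is essentially the difference of the two solutions and $K$ is a set of functions with modulus of continuity $\log(1+z/\delta)$. The rate of change of $\D$ is governed by $\int\eta\,u\cdot\grad\varphi\,dx$, with $\varphi$ a maximizer, and the whole difficulty is to bound this term independently of $\delta$. Our observation is that, for every $\varphi\in K$ and $h>0$, there is a function $\psi\in K$ with
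\begin{equation}\label{idea}
|\psi(x)-\varphi(x+hu(x))|\le Ch\,M|\grad u|(x),
\end{equation}
where $M$ is the maximal operator. It is given by an explicit formula. A maximizer $\varphi$ does at least as well as $\psi$, and to first order in $h$ this says that
\[
\int\eta\,u\cdot\grad\varphi\,dx\le C\int|\eta|\,M|\grad u|\,dx .
\]

We turn to the precise statements. Throughout, $p,q\in[1,\infty]$ satisfy $1/p+1/q=1$, and $L^1(L^p)$ stands for $L^1((0,T);L^p(\R^d))$, with similar abbreviations for other spaces. The data $\bar\rho$ and $f$ are locally integrable.

\begin{definition}\label{D1}
We call $\rho$ a distributional solution of \eqref{CE} if $\rho$ and $u\rho$ are locally integrable on $[0,T)\times\R^d$ and
\[
\int_0^T\!\!\int\rho\,(\partial_t\zeta+u\cdot\grad\zeta)+f\zeta\,dxdt+\int\bar\rho\,\zeta(0,\cdot)\,dx=0
\]
for every $\zeta\in C_c^\infty([0,T)\times\R^d)$.
\end{definition}

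\begin{theorem}[Uniqueness]\label{T1}
Let $p\in[1,\infty]$, and let $u\in L^1_{\loc}([0,T]\times\R^d)$ satisfy $\grad u\in L^1(L^p)$. Then \eqref{CE} has at most one distributional solution in $L^\infty(L^1\cap L^q)$.
\end{theorem}

For the main result, we set $\|\varphi\|_{W^{1,\infty}}=\max\{\|\varphi\|_{L^\infty},\|\grad\varphi\|_{L^\infty}\}$ and
\[
\|\eta\|_{W^{-1,1}}=\sup\left\{\int\varphi\eta\,dx:\ \|\varphi\|_{W^{1,\infty}}\le1,\ \varphi\eta\in L^1\right\}.
\]
The last condition is void if $\eta$ is integrable.

\begin{theorem}[Stability]\label{T2}
Let $p\in(1,\infty]$. For $i=1,2$, let $\rho_i\in L^\infty(L^q)$ be a distributional solution of \eqref{CE} with data $(u_i,f_i,\bar\rho_i)$. Suppose that $u_1\in L^1(W^{1,p})$ and that
\[
\|u_1-u_2\|_{L^1(L^p)}+\|f_1-f_2\|_{L^1(L^q)}+\|\bar\rho_1-\bar\rho_2\|_{L^q}\le r
\]
for some $r\in(0,1)$. Then
\[
\eta:=\rho_1-\rho_2-(\bar\rho_1-\bar\rho_2)-\int_0^t(f_1-f_2)\,ds
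\]
belongs to $L^\infty(L^q)$ and satisfies
\begin{equation}\label{main}
\|\eta\|_{L^\infty(W^{-1,1})}\le\frac{C}{|\log r|},
\end{equation}
where
\[
C=C_{d,p}\|\grad u_1\|_{L^1(L^p)}\left(\|\rho_1-\rho_2\|_{L^\infty(L^q)}+1\right)+2\|u_1\|_{L^1(L^p)}+2\|\rho_2\|_{L^\infty(L^q)}
\]
and $C_{d,p}$ depends only on $d$ and $p$. If also $\rho_i\in L^\infty(L^1)$, $\bar\rho_i\in L^1$ and $f_i\in L^1(L^1)$, then $\eta\in L^\infty(L^1\cap L^q)$.
\end{theorem}

These are Theorems 1 and 2 of \cite{Seis17}; the first goes back to \cite{DL}. As in \cite{Seis17}, there is no condition on the sign of the solutions or on the divergence of the fields, and no derivative of $u_2$ is used. The $L^1$ hypotheses at the end of Theorem \ref{T2} are those under which Seis works (see his Theorem 2 and Proposition 1). We do not need them for \eqref{main}. The local integrability of $u$ in Theorem \ref{T1} is contained in the standing assumptions of \cite{Seis17}.\footnote{It cannot be omitted. For $u=-t^{-2}e_1$ and any $\rho_*\in C_c^\infty(\R^d)$, the function $\rho_*(x-e_1/t)$ solves \eqref{CE} with $f=0$ and $\bar\rho=0$.}

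Let us say what is borrowed and what is saved. The functional $\D$ and the idea of differentiating it at a maximizer are Seis's. The maximal function enters as in \cite{CDL}, and the modification for $p=1$ is in the spirit of Jabin \cite{Jab}. The formula for $\psi$ is a version of McShane's extension formula \cite{McS}. Caravenna and Crippa \cite{CC} have used McShane extensions for \eqref{CE} in a different way, to build space-time test functions along a given flow. What is new, as far as we know, is the use of \eqref{idea}. It removes from the proof the Kantorovich--Rubinstein duality theorem, the optimal plan, and the formula for the gradient of the potential on the support of that plan. With test functions as the only objects, we can also dispense with the metrization of weak convergence at $t=0$ and with the interpolation lemma that leads from $\D$ to the $W^{-1,1}$ norm. Apart from textbook real analysis, Theorem \ref{T2} then rests on the two classical properties \eqref{max} and \eqref{haj} of the maximal function, both of which are also used in \cite{Seis17}.

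Section \ref{S2} sets up the test functions and the functional $\D$. The theorems are proved in Section \ref{S3}.

\section{Logarithmic test functions}\label{S2}

Fix $\delta>0$ and put
\[
c(z)=\log\left(1+\frac z\delta\right),\qquad\Lambda=c(1).
\]
The function $c$ is increasing and concave on $[0,\infty)$, and $c(0)=0$. Hence it is subadditive, and for $z,w\ge0$,
\begin{equation}\label{c}
\Lambda\min\{z,1\}\le c(z)\le\frac z\delta,\qquad c(z+w)\le c(z)+\frac w{\delta+z}.
\end{equation}
Let $K$ be the set of all functions $\varphi:\R^d\to[-\Lambda/2,\Lambda/2]$ such that
\[
\varphi(x)-\varphi(y)\le c(|x-y|)\qquad\mbox{for all }x,y\in\R^d .
\]
By \eqref{c}, every $\varphi\in K$ is Lipschitz with $\|\grad\varphi\|_{L^\infty}\le1/\delta$, and $K$ contains the ball of radius $\Lambda/2$ about the origin in $W^{1,\infty}$.

Now let $\eta$ be a locally integrable distributional solution of
\begin{equation}\label{flux}
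\partial_t\eta+\div J=f,\qquad\eta(0,\cdot)=0,\qquad\mbox{where }J,f\in L^1(L^1).
\end{equation}
For $\varphi\in W^{1,\infty}$ we write
\[
L_t(\varphi)=\int_0^t\!\!\int\grad\varphi\cdot J+\varphi f\,dxds .
\]
Then, for almost every $t$,
\begin{equation}\label{weak}
L_t(\varphi)=\int\varphi\,\eta(t)\,dx\qquad\mbox{for all $\varphi\in W^{1,\infty}$ with $\varphi\,\eta(t)\in L^1$.}
\end{equation}
For $\varphi\in C_c^\infty$ this is the weak form of \eqref{flux}, and by separability the exceptional set of times can be chosen independently of $\varphi$. Mollification extends the identity to Lipschitz functions with compact support. In general, we apply it to $\chi_R\varphi$ and let $R\to\infty$ by dominated convergence. Here and below, $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$.

We define
\[
\D(t)=\max_{\varphi\in K}L_t(\varphi).
\]
The maximum is attained. Indeed, by the Arzel\`a--Ascoli theorem, a maximizing sequence has a subsequence that converges locally uniformly to an element of $K$. The functions and their gradients are uniformly bounded, so they converge weakly-$*$ in $L^\infty$, and we may pass to the limit in $L_t$. Since $K$ contains the ball of radius $\Lambda/2$, we infer from \eqref{weak} that
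\begin{equation}\label{lower}
\frac\Lambda2\,\|\eta(t)\|_{W^{-1,1}}\le\D(t)\qquad\mbox{for almost every }t.
\end{equation}

If $\eta(t)$ is integrable with mean zero, then $\D(t)$ is the dual expression for the Kantorovich--Rubinstein distance between $\eta_+(t)$ and $\eta_-(t)$ with cost $\min\{c,\Lambda\}$. We will not use this fact.

\section{Proofs}\label{S3}

The regularity of the vector field enters only through the following property. We say that a function $g\ge0$ \emph{controls} a vector field $v$ on $\R^d$ if
\begin{equation}\label{H}
|v(x)-v(y)|\le(\delta+|x-y|)\,\big(g(x)+g(y)\big)
\end{equation}
for all $x,y$ outside a null set with $|x-y|\le1$. Both theorems are consequences of one estimate.

\begin{prop}\label{P1}
Let $p\in[1,\infty]$ and $\delta>0$. Let $\eta\in L^\infty(L^q)$ be a distributional solution of
\[
\partial_t\eta+\div(u\eta+j)=f,\qquad\eta(0,\cdot)=0,
\]
where $u\eta$, $j$ and $f$ belong to $L^1(L^1)$. Suppose that $g\in L^1(L^p)$ and that $g(t)$ controls $u(t)$ for almost every $t$. Then
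\[
\|\eta\|_{L^\infty(W^{-1,1})}\le\frac2\Lambda\left(\|g\|_{L^1(L^p)}\|\eta\|_{L^\infty(L^q)}+\frac1\delta\|j\|_{L^1(L^1)}\right)+\|f\|_{L^1(L^1)}.
\]
\end{prop}

We prepare the proof with two lemmas. The first is the usual rule for differentiating a maximum, and corresponds to \cite[Lemma 1]{Seis17}.

\begin{lemma}\label{L1}
In the setting of \eqref{flux}, the function $\D$ is absolutely continuous with $\D(0)=0$. For almost every $t$ and every maximizer $\varphi\in K$ of $L_t$,
\[
\D'(t)=\int\grad\varphi\cdot J(t)+\varphi f(t)\,dx .
\]
\end{lemma}

\begin{proof}
Clearly $\D(0)=0$, and for $s<t$,
\[
|\D(t)-\D(s)|\le\sup_{\varphi\in K}|L_t(\varphi)-L_s(\varphi)|\le\int_s^t\frac1\delta\|J\|_{L^1}+\frac\Lambda2\|f\|_{L^1}\,d\tau .
\]
This proves absolute continuity. Almost every $t\in(0,T)$ is a point of differentiability of $\D$ and a Lebesgue point of the $L^1(\R^d)$-valued integrable functions $J$ and $f$ (see \cite[Theorem II.2.9]{DU}). At such a time, $s\mapsto L_s(\varphi)$ has the derivative $\int\grad\varphi\cdot J(t)+\varphi f(t)\,dx$ for every $\varphi\in K$. If $\varphi$ maximizes $L_t$, then $s\mapsto\D(s)-L_s(\varphi)$ is nonnegative and vanishes at $s=t$, so its derivative at $t$ is zero.
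\end{proof}

The second lemma is the main point of this note.

\begin{lemma}\label{L2}
Suppose that $g$ controls $v$. For every $\varphi\in K$ and $h>0$ there is a function $\psi\in K$ such that
\[
|\psi(x)-\varphi(x+hv(x))|\le hg(x)\qquad\mbox{for almost every }x.
\]
\end{lemma}

\begin{proof}
Redefine $g=\infty$ on the exceptional null set in \eqref{H}, and write $\varphi_h(x)=\varphi(x+hv(x))$. For all $x$ and $y$,
\begin{equation}\label{step}
\varphi_h(x)-\varphi_h(y)\le c(|x-y|)+hg(x)+hg(y).
\end{equation}
Indeed, if $|x-y|>1$, the left-hand side is at most $\Lambda\le c(|x-y|)$. Otherwise we bound it by $c(|x-y|+h|v(x)-v(y)|)$ and use \eqref{c} and \eqref{H}. Now set
\[
\psi(x)=\min\left\{\frac\Lambda2,\ \inf_y\Big(\varphi_h(y)+hg(y)+c(|x-y|)\Big)\right\}.
\]
This function takes values in $[-\Lambda/2,\Lambda/2]$. As $c$ is subadditive, $\psi$ is an infimum of functions with modulus of continuity $c$, and so $\psi\in K$. The choice $y=x$ gives $\psi\le\varphi_h+hg$, while \eqref{step} and $\varphi_h\le\Lambda/2$ give $\psi\ge\varphi_h-hg$.
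\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We use $\D$ with $J=u\eta+j$. Fix a time $t$ at which \eqref{weak} and the formula of Lemma \ref{L1} hold, $g$ controls $u$, and $u\eta$ and $g\eta$ are integrable. Almost every $t$ qualifies, and we suppress it in the notation.

Let $\varphi$ be a maximizer of $L_t$, and let $\psi$ be given by Lemma \ref{L2} with $v=u$. Since $|\psi-\varphi|\le h(g+|u|/\delta)$, we may apply \eqref{weak} to $\psi-\varphi$ and find that
\[
\int(\psi-\varphi)\,\eta\,dx=L_t(\psi)-L_t(\varphi)\le0 .
\]
Therefore
\[
\int\frac{\varphi(x+hu(x))-\varphi(x)}{h}\,\eta(x)\,dx\le\int g\,|\eta|\,dx .
\]
The difference quotient is bounded by $|u|/\delta$, and by Rademacher's theorem it converges to $u\cdot\grad\varphi$ almost everywhere as $h\to0$. Thus $\int\eta\,u\cdot\grad\varphi\,dx\le\int g|\eta|\,dx$ by dominated convergence, and Lemma \ref{L1} yields
\[
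\D'(t)\le\|g\|_{L^p}\|\eta\|_{L^q}+\frac1\delta\|j\|_{L^1}+\frac\Lambda2\|f\|_{L^1}.
\]
We conclude by integrating in time and using \eqref{lower}.
\end{proof}

For $p>1$, a controlling function is supplied by the maximal operator. We write
\[
A_sF(x)=\frac1{|B_s|}\int_{B_s(x)}|F|\,dz,\qquad MF=\sup_{s>0}A_sF .
\]
The Hardy--Littlewood theorem \cite[Chapter I, Theorem 1]{Stein} states that
\begin{equation}\label{max}
\|MF\|_{L^p}\le C(d,p)\|F\|_{L^p}\qquad\mbox{for }1<p\le\infty .
\end{equation}
Moreover, every $v\in W^{1,1}_{\loc}(\R^d)$ satisfies
\begin{equation}\label{haj}
|v(x)-v(y)|\le2^d|x-y|\,\big(M|\grad v|(x)+M|\grad v|(y)\big)
\end{equation}
for all $x,y$ outside a null set, so that $2^dM|\grad v|$ controls $v$ for every $\delta$. This inequality is classical, see \cite{Haj}; it also follows from \eqref{pot} below.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $b=\bar\rho_1-\bar\rho_2+\int_0^t(f_1-f_2)\,ds$, so that $\eta=\rho_1-\rho_2-b$ and $\|b\|_{L^\infty(L^q)}\le r$. The triangle inequality gives $\|\eta\|_{L^\infty(L^q)}\le\|\rho_1-\rho_2\|_{L^\infty(L^q)}+1$, as well as the last assertion of the theorem. Subtracting the two equations, we see that
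\[
\partial_t\eta+\div(u_1\eta+j)=0,\qquad\eta(0,\cdot)=0,\qquad j=u_1b+(u_1-u_2)\rho_2 .
\]
By H\"older's inequality, $u_1\eta\in L^1(L^1)$ and
\[
\|j\|_{L^1(L^1)}\le r\left(\|u_1\|_{L^1(L^p)}+\|\rho_2\|_{L^\infty(L^q)}\right).
\]
Apply Proposition \ref{P1} with $\delta=r$ and $g=2^dM|\grad u_1|$. In view of \eqref{max} and $\Lambda=\log(1+1/r)\ge|\log r|$, this is \eqref{main}.
\end{proof}

The main result is now proved. To include $p=1$ in Theorem \ref{T1}, we need a substitute for \eqref{max}.

\begin{lemma}\label{L3}
For $F\in L^1(\R^d)$, let
\[
G_\delta F=\sup_{0<\ell\le1}\frac1{\delta+\ell}\int_0^\ell A_sF\,ds .
\]
Then $\|G_\delta F\|_{L^1}\le\Lambda\|F\|_{L^1}$, and $\Lambda^{-1}\|G_\delta F\|_{L^1}\to0$ as $\delta\to0$. If $v\in W^{1,1}_{\loc}(\R^d)$ and $\grad v\in L^1$, then $2^dG_\delta|\grad v|$ controls $v$.
\end{lemma}

\begin{proof}
The first bound follows from $G_\delta F\le\int_0^1(\delta+s)^{-1}A_sF\,ds$ and $\|A_sF\|_{L^1}=\|F\|_{L^1}$. If $F$ is bounded with compact support, then $G_\delta F$ is at most $\|F\|_{L^\infty}$ and vanishes outside the unit neighborhood of that support, so $\|G_\delta F\|_{L^1}$ is bounded uniformly in $\delta$. Such functions are dense in $L^1$ and $G_\delta$ is subadditive. Together with the first bound, this gives the limit.

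For any $v\in W^{1,1}_{\loc}(\R^d)$ and $0<\eps<\ell$, integration along rays shows that
\[
\frac1{|B_1|}\int_{B_1}|v(x+\ell z)-v(x+\eps z)|\,dz\le\int_\eps^\ell A_s|\grad v|(x)\,ds ,
\]
first for smooth $v$ and then by approximation. If $x$ is a Lebesgue point of $v$, we may let $\eps\to0$, and the left-hand side tends to the average of $|v-v(x)|$ over $B_\ell(x)$. Let $y$ be a second Lebesgue point and $\ell=|x-y|$. The ball that has the segment $[x,y]$ as a diameter lies in $B_\ell(x)\cap B_\ell(y)$ and has measure $2^{-d}|B_\ell|$. Averaging $|v(x)-v(y)|\le|v-v(x)|+|v-v(y)|$ over this ball, we obtain
\begin{equation}\label{pot}
|v(x)-v(y)|\le2^d\int_0^{|x-y|}A_s|\grad v|(x)+A_s|\grad v|(y)\,ds .
\end{equation}
This implies the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta$ be the difference of two solutions. Put $g_\delta=2^dM|\grad u|$ if $p>1$, and $g_\delta=2^dG_\delta|\grad u|$ if $p=1$. By \eqref{max} in the first case, and by Lemma \ref{L3} and dominated convergence in time in the second,
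\begin{equation}\label{small}
\Lambda^{-1}\|g_\delta\|_{L^1(L^p)}\to0\qquad\mbox{as }\delta\to0 .
\end{equation}
If $u\in L^1(W^{1,p})$, Proposition \ref{P1} with $j=0$ and $f=0$ now gives $\eta=0$.

In general $u$ may grow at infinity, and we use a cutoff. Let $\bar u$ be the spatial convolution of $u$ with a fixed mollifier supported in $B_1$. Then $\|u-\bar u\|_{L^p}\le\|\grad u\|_{L^p}$ and
\[
|\bar u(t,x)|\lesssim m(t)(1+|x|),\qquad m:=\|u\|_{L^1(B_1)}+\|\grad u\|_{L^p}\in L^1(0,T).
\]
In particular, $u\chi_R\eta\in L^1(L^1)$. The function $\chi_R\eta$ solves \eqref{CE} with zero initial datum and source $f_R=\eta\,u\cdot\grad\chi_R$, and for $R\ge1$,
\[
\|f_R\|_{L^1(L^1)}\lesssim\frac1R\|\grad u\|_{L^1(L^p)}\|\eta\|_{L^\infty(L^q)}+\int_0^Tm(t)\int_{|x|\ge R}|\eta|\,dxdt .
\]
The right-hand side tends to zero as $R\to\infty$, because $\eta\in L^\infty(L^1)$. Proposition \ref{P1} and \eqref{small} show that $\|\chi_R\eta\|_{L^\infty(W^{-1,1})}\le\|f_R\|_{L^1(L^1)}$. Testing with compactly supported functions and letting $R\to\infty$, we conclude that $\eta=0$.
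\end{proof}

\end{document}
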